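# A finitary cut-free sequent calculus for the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sequent calculus for the full modal μ-calculus whose proofs are ordinary finite trees and which is sound and complete without the cut rule. This answers a question of Kloibhofer. The calculus is a variant of Kozen's system in which induction acts on several occurrences of a fixpoint formula at once, by means of an *eigenvariable*. No invariant has to be guessed. Every cut-free non-wellfounded proof becomes a proof of the new calculus when a finite initial part of it is decorated. Combined with infinitary cut reduction, this turns cyclic proofs and proofs in Kozen's system into finite cut-free proofs, with no restriction on alternation. The same induction rule yields cut-free complete calculi for coalgebraic μ-calculi.

## 1 Introduction

The modal μ-calculus adds least and greatest fixpoints to modal logic and subsumes most temporal and dynamic logics. Kozen [14] axiomatized it with an induction rule, which in sequent form reads

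$$\dfrac{\Delta,\ \varphi[\overline{\Delta}/x]}{\Delta,\ \nu x.\varphi}\ \mathsf{ind}.$$

Here $\overline\Delta$ is the conjunction of the negated side formulas. Walukiewicz [23] proved the axiomatization complete, by an argument that uses the cut rule throughout.

The known cut-free systems depart in some way from the traditional notion of a sequent calculus. The proofs of Niwiński and Walukiewicz [17] have infinite branches. Those of Jungteerapanich [12] and Stirling [21] are cyclic and consist of annotated sequents. Jäger, Kretz and Studer [11] use an ω-rule, which can be made finite by building the bound of the small model theorem into it. One can also allow arbitrary invariants in the induction rule, as Baelde [4] does for linear logic, but such a rule introduces unknown formulas just as cut does.

Syntactic cut elimination has been studied in these non-traditional settings. Brünnler and Studer [6] and Mints and Studer [16] treat fragments with infinitely branching proofs. Bauer and Saurin [5] treat non-wellfounded proofs for the full logic, and obtain the cut-free proof as the limit of an infinite reduction. Afshari and Kloibhofer [1] give a terminating procedure for cyclic proofs of the alternation-free fragment.

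Afshari and Leigh [2] proposed a traditional cut-free calculus, based on the strengthened rule

$$\dfrac{\Delta,\ \nu x.\varphi[\overline{\Delta}\vee x/x]}{\Delta,\ \nu x.\varphi}\ \mathsf{ind_s}.$$

Their completeness argument passes through a cyclic system $\mathsf{Clo}$, which Kloibhofer later showed to be incomplete. He therefore asked whether the modal μ-calculus has a finitary, wellfounded, cut-free and complete proof system at all [13, Question 3].

In this article we answer the question positively. The characteristic rule of our system $\mathsf{Koz_e}$ is

$$\dfrac{\Delta(\xi'),\ \xi'}{\Delta(\xi),\ \xi}\ \mathsf{ind_e}\qquad\text{where }\ \xi=\nu x.\varphi,\quad \xi'=\nu x.\varphi\big[(\overline{\Delta(p)}\vee p)\vee x\,/\,x\big]$$

and $p$ is a fresh atom. When $\Delta$ does not depend on its argument, this is $\mathsf{ind_s}$ with an idle disjunct $p$. The result has three features.

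1. **Locality.** Sequents are sets of plain formulas, proofs are finite trees, and there are finitely many rule schemes. The conclusion of an inference determines its premises up to finitely many choices and the name of the eigenvariable.
2. **Generality.** The theorem covers all formulas, of any alternation depth and guarded or not. It also holds for coalgebraic μ-calculi, such as the graded and the probabilistic one.
3. **Cut elimination.** Cut-free non-wellfounded proofs translate syntactically into $\mathsf{Koz_e}$. With the theorem of [5], finitely many cut reductions therefore suffice to extract a $\mathsf{Koz_e}$-proof from a cyclic proof with cuts, or from a proof in Kozen's system.

Several ingredients come from earlier work. The rule $\mathsf{ind_e}$ is a form of Scott induction. A rule of that kind, with a fresh variable and driven by Safra's construction [18], appears in Walukiewicz's first complete system [22], which contains cut. Storing the induction hypothesis inside the fixpoint formula is an idea of Kozen [14], developed in [2]. Our names are essentially those of [12, 21]. Translations of cyclic into inductive proofs are known for languages with ordinal variables or first-order quantifiers [20, 10]. Our contribution is the rule $\mathsf{ind_e}$ and the proof that it simulates names without any cut.

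**Overview of the paper.** Section 2 fixes notation. In Section 3 we define $\mathsf{Koz_e}$ and prove it sound. Section 4 explains the strategy of the completeness proof and gives an example. We introduce names in Section 5 and convert them into applications of $\mathsf{ind_e}$ in Section 6. The main theorems are proved in Section 7 and extended to other modalities in Section 8. Section 9 lists open problems.

## 2 Preliminaries

### 2.1 The modal μ-calculus

Given disjoint infinite sets of atoms $p$ and variables $x$, formulas are defined by

$$\varphi ::= \top\mid\bot\mid p\mid\overline p\mid x\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu x.\varphi\mid\nu x.\varphi .$$

The first four kinds are *literals*. We identify formulas that differ only in the names of bound variables, and let $\eta$ range over $\mu,\nu$. The negation $\overline\varphi$ of a closed formula is its De Morgan dual, with variables left unchanged.

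A *sequent* is a finite set of closed formulas, and a comma denotes union. A sequent is *valid* if its disjunction is true at every state of every Kripke model. We write $\overline\Gamma$ for the conjunction, in some fixed order, of the negations of the formulas in $\Gamma$. The empty conjunction is $\top$.

**Theorem 1** (Finite model property, [15]). *A sequent that is valid in all finite models is valid.*

### 2.2 Positions and the evaluation game

Let $\Sigma$ be a sequent, written so that no variable is bound twice. A *position* is a node $v$ in the syntax tree of a formula of $\Sigma$, and $\varphi_v$ is the subformula at $v$. If $x$ is bound by $\eta_x x.\psi_x$, we call $x$ an $\eta_x$*-variable* and write $b_x$ for the position of $\psi_x$. The *scope* of $x$ is the subtree rooted at $b_x$.

Let $V(v)$ be the set of variables in whose scope $v$ lies. Write $y\le x$ if $y\in V(b_x)$, and let $|x|$ be the size of $V(b_x)$. Each set $V(v)$ is linearly ordered by $\le$, with the outermost variable first.

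The *successors* of a position are its children, except that an occurrence of $x$ has the successor $b_x$. Passing from an occurrence of $x$ to $b_x$ *regenerates* $x$. Along an infinite sequence of successive positions, there is a $\le$-least variable that is regenerated infinitely often. We call it the *dominant* variable.

The *evaluation game* on a model is played on pairs of a state and a position. A move leads to a successor position and, at a modality, also to a successor state. Verifier moves at $\vee$ and $\Diamond$, and Refuter at $\wedge$ and $\Box$. A player who is stuck at a modality loses. Verifier wins at a literal if it is true, and wins an infinite play if its dominant variable is a $\nu$-variable. Otherwise Refuter wins.

**Theorem 2** ([8]). *A formula of $\Sigma$ with root $v$ is true at a state $s$ if and only if Verifier has a winning strategy from $(s,v)$.*

## 3 The system $\mathsf{Koz_e}$

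**Definition 3** (Proof). A $\mathsf{Koz_e}$*-proof* is a finite tree of sequents built from the following rules.

$$\dfrac{}{\varphi,\overline\varphi}\,\mathsf{Ax}\qquad \dfrac{}{\top}\,\top\qquad \dfrac{\Gamma,\varphi,\psi}{\Gamma,\varphi\vee\psi}\,\vee\qquad \dfrac{\Gamma,\varphi\qquad\Gamma,\psi}{\Gamma,\varphi\wedge\psi}\,\wedge\qquad \dfrac{\Gamma,\varphi}{\Diamond\Gamma,\Box\varphi}\,\Box$$

$$\dfrac{\Gamma,\varphi[\eta x.\varphi/x]}{\Gamma,\eta x.\varphi}\,\eta\qquad \dfrac{\Gamma}{\Gamma,\varphi}\,\mathsf w\qquad \dfrac{\Gamma,\chi\{\varphi_i\}}{\Gamma,\chi\{\varphi_0\vee\varphi_1\}}\,\mathsf{dw}\qquad \dfrac{\Delta(\xi'),\xi'}{\Delta(\xi),\xi}\,\mathsf{ind_e}$$

The premise of *deep weakening* $\mathsf{dw}$ arises by replacing one occurrence of a disjunction, possibly under binders, with one of its disjuncts.

In $\mathsf{ind_e}$, $\Delta(w)$ is a finite set of formulas with no free variable other than $w$. The *eigenvariable* $p$ is an atom that does not occur in the conclusion, and

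$$\xi=\nu x.\varphi,\qquad \xi'=\nu x.\varphi[T\vee x/x],\qquad T=\overline{\Delta(p)}\vee p .$$

We call $T$ the *tag* of the inference.

A deep rule for disjunction is already present in the systems of [2]. Kozen's system $\mathsf{Koz}$ is obtained by replacing $\mathsf{dw}$ and $\mathsf{ind_e}$ with $\mathsf{ind}$ and cut. The rule $\mathsf{ind_s}$ is derivable from $\mathsf{dw}$ and $\mathsf{ind_e}$, and $\mathsf{ind}$ is derivable from $\mathsf{dw}$, $\nu$ and $\mathsf{ind_s}$.

Write $\varphi\sqsubseteq\psi$ if $\varphi$ arises from $\psi$ by zero or more replacements of a disjunction with a disjunct. This preorder is preserved by all connectives and by substitution.

**Lemma 4.**

1. *Every sequent $\Gamma,\overline\Gamma$ is provable.*
2. *If for each $\varphi\in\Gamma'$ there is $\psi\in\Gamma$ with $\varphi\sqsubseteq\psi$, then $\Gamma$ is derivable from $\Gamma'$.*

*Proof.* For item 1 use $\wedge$, $\mathsf w$ and the axioms. For item 2, weaken $\Gamma'$ to $\Gamma'\cup\Gamma$. Then use $\mathsf{dw}$ to turn each formula of $\Gamma'\setminus\Gamma$ into a formula of $\Gamma$. ∎

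**Theorem 5** (Soundness). *Every provable sequent is valid.*

*Proof.* The rule $\mathsf{dw}$ preserves validity because all connectives are monotone. The only other non-standard rule is $\mathsf{ind_e}$. Suppose its premise is valid. By Theorem 1 it suffices to verify the conclusion in a finite model, with set of states $W$.

Let $f(X)$ be the truth set of $\varphi$ when $x$ denotes $X$. Let $D(X)$ be the truth set of $\bigvee\Delta(w)$ when $w$ denotes $X$. Both maps are monotone and independent of the interpretation of $p$. Put $X_0=W$ and $X_{n+1}=f(X_n)$, so that $X_0\supseteq X_1\supseteq\cdots$. We show by induction that

$$D(X_n)\cup X_n=W.$$

This is clear for $n=0$. Assume it for $n$, and interpret $p$ as $X_n$. Then the tag denotes $(W\setminus D(X_n))\cup X_n=X_n$. Hence the truth set $Y$ of $\xi'$ satisfies $Y=f(X_n\cup Y)$.

If $Y\subseteq X_k$ and $k\le n$, then $Y\subseteq f(X_k)=X_{k+1}$. Since $Y\subseteq X_0$, we get $Y\subseteq X_{n+1}$. The premise gives $D(Y)\cup Y=W$, so the claim for $n+1$ follows by monotonicity.

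As $W$ is finite, some $X_n$ is the truth set of $\xi$. ∎

Like Kozen's rule, $\mathsf{ind_e}$ builds its premise from parts of its conclusion. This has the following consequences.

**Proposition 6** (Analyticity). *Up to the choice of eigenvariables, each sequent is the conclusion of only finitely many inferences. If the formulas at the root of a proof are alternation-free, or guarded, or can be written with $k$ bound variables, then the same holds for all formulas in the proof.*

*Proof.* An inference is determined by its rule, its eigenvariable, and a selection of formulas and subformula occurrences in its conclusion. This gives the first claim.

Formulas of a premise arise from atoms and formulas of the conclusion by the following operations: taking closed subformulas, unfolding, negation, Boolean combination, deleting a disjunct, inserting a closed disjunct, and replacing a closed subformula with a closed formula. Each of the three classes is closed under these operations. ∎

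**Remark 7.** The eigenvariable cannot be replaced with $\xi$ itself. Let $\xi=\nu x.\,q\wedge\Diamond(\overline q\wedge x)$, which is unsatisfiable. Let $\delta$ say that $\Diamond(q\wedge\Diamond\overline q)$ fails at some reachable state, and let $\Delta(w)=\{\delta,\Diamond w\}$. With $\xi$ in place of $p$, the tag is equivalent to $\overline\delta$. Then $\overline\delta$ implies $\Diamond\xi'$, so the premise is valid. The conclusion is equivalent to $\delta$, which fails in the two-state model with the universal relation and $q$ true at exactly one state.

## 4 Completeness strategy

### 4.1 Main ideas

Read upwards, $\mathsf{ind_e}$ records the current sequent in a tag. Once an occurrence of $\xi'$ has been unfolded, its descendants contain $T\vee\xi'$ wherever they would otherwise contain $\xi$.

Suppose proof search returns to the same sequent after all marked occurrences have been unfolded. It has then reached

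$$\Delta(T\vee\xi'),\ T\vee\xi'.$$

Deep weakening selects the disjunct $p$ in the side formulas and the disjunct $\overline{\Delta(p)}$ in the last formula. What remains is the provable sequent $\Delta(p),\overline{\Delta(p)}$.

It does not matter from which of the marked formulas the returning formulas descend. In contrast, $\mathsf{ind_s}$ marks a single formula, and its tag is lost on every branch where that formula has no descendants.

We must still decide when to apply the rule and which occurrences to mark. For this we attach *names* to formulas. A name is *reset* when all formulas carrying it have made progress. At each reset we apply $\mathsf{ind_e}$ to these formulas.

Tags keep accumulating, so sequents never literally repeat. We therefore delete, at each reset of a name, the tags of all younger names. For the oldest name that is reset infinitely often, the contexts $\Delta(w)$ then range over a finite set. Two of them coincide, and the branch closes as above.

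### 4.2 Example

Let

$$Y(w)=\nu y.\Box\big(q\wedge(\Box w\vee\Diamond y)\big),\qquad X=\nu x.\Diamond\big(\overline q\wedge(\Box x\vee\Diamond Y(x))\big).$$

Then $Y(X),X$ is the valid sequent that is shown in [13] to be unprovable in $\mathsf{Clo}$. We prove it in $\mathsf{Koz_e}$, working upwards.

Apply $\mathsf{ind_e}$ to $X$ with $\Delta(w)=\{Y(w)\}$. The tag is $T=\overline{Y(p)}\vee p$ and the premise is $Y(X'),X'$. Next apply $\mathsf{ind_s}$ to $Y(X')$. This gives $Y',X'$, where

$$Y'=\nu y.\Box\big(q\wedge(\Box X'\vee\Diamond(\overline{X'}\vee y))\big).$$

Unfolding both formulas and applying $\Box$ leads to $\overline q\wedge\chi_1,\ q\wedge\chi_2$, where

$$\chi_1=\Box(T\vee X')\vee\Diamond Y(T\vee X'),\qquad \chi_2=\Box X'\vee\Diamond(\overline{X'}\vee Y').$$

By $\wedge$, $\mathsf w$ and the axiom $q,\overline q$, it remains to prove $\chi_1$ and $\chi_2$. The rules $\vee$, $\Box$ and $\mathsf{dw}$ reduce them to the axioms $\overline{Y(p)},Y(p)$ and $X',\overline{X'}$.

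## 5 Runs and names

Throughout Sections 5 and 6 we fix a sequent $\Sigma$ with $n$ positions.

### 5.1 Runs

A run describes a branch of a cut-free derivation in terms of positions.

**Definition 8** (Run). An *inference* at a set $U$ of positions has one of three forms. Each of its *premises* is a set of edges, which are either idle or active.

- An *idle* inference has one premise. It consists of the idle edges $v\to v$ for $v\in U$.
- A *logical* inference has a *principal* position $u\in U$ that is neither a literal nor modal. Each premise contains the idle edges $v\to v$ for all $v\in U$. If $u$ is a conjunction, there is one premise for each child, with an active edge from $u$ to that child. Otherwise there is one premise, with active edges from $u$ to all its successors.
- A *modal* inference selects one $\Box$-position and some $\Diamond$-positions in $U$. Its only premise consists of active edges from the selected positions to their children.

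A *step* from $U$ to $U'$ consists of an inference at $U$, one of its premises, and a set $U'$ of targets of edges of that premise. The edges of the step are those with target in $U'$. The step is *full* if $U'$ contains all targets.

A *run* is a finite or infinite sequence of steps, where step $t$ leads from $U_t$ to $U_{t+1}$ and $U_0$ is the set of roots of $\Sigma$.

A *trace* is a path along edges of consecutive steps. It is a $\nu$*-trace* if it has infinitely many active edges and the dominant variable of their sequence is a $\nu$-variable.

### 5.2 Annotations

An $x$*-name* is a pair $(x,t)$, where $x$ is a $\nu$-variable and $t\in\mathbb N$ is its *birth time*. A name is *older* than another if its birth time is smaller. Write $(x,t)\prec(y,s)$ if $(|x|,t)$ is lexicographically smaller than $(|y|,s)$. Each step will create at most one name, so $\prec$ well-orders the names of a run.

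An *annotation* is a finite sequence of names. An annotation $a$ is *better* than $b$ if $b$ is a proper prefix of $a$, or if $a$ has the $\prec$-smaller name at the first place where they differ. We write $a{\restriction}x$ for the subsequence of names that belong to variables $y\le x$.

**Definition 9** (Annotated run). Given a run, we define annotations $\alpha_t(v)$ for $v\in U_t$. All $\alpha_0(v)$ are empty. An $x$-name $z$ is *covered* at time $t$ if, in every $\alpha_t(v)$ containing $z$, it is followed by another $x$-name. Step $t$ is processed in three phases.

1. *Reset.* Suppose the principal position $u$ is an occurrence of $x$ and $\alpha_t(u)$ contains a covered $x$-name. Then the step *resets* the first such name $z$. In this case $\beta_t$ is obtained from $\alpha_t$ by cutting off, just after $z$, every annotation that contains $z$. In all other cases $\beta_t=\alpha_t$.
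2. *Offers.* An edge from $v$ offers its target the annotation $\beta_t(v)$, unless it regenerates a variable $x$. In that case it offers $\beta_t(v){\restriction}x$, followed by the new name $(x,t)$ if $x$ is a $\nu$-variable.
3. *Choice.* For $v\in U_{t+1}$, the annotation $\alpha_{t+1}(v)$ is the best offer made to $v$.

**Lemma 10.** *The following hold at all times.*

1. *The names in $\alpha_t(v)$ belong to variables in $V(v)$. Along $\alpha_t(v)$, the variables increase weakly and the birth times increase strictly.*
2. *If $\alpha_t(v)$ and $\alpha_t(v')$ both contain $z$, then they agree up to $z$.*
3. *For each $x$, the annotation $\alpha_t(v)$ contains at most $n+2$ many $x$-names.*

*Proof.* Annotations are only copied, truncated, or extended by a new name. A new $x$-name is appended only after restricting to the variables in $V(b_x)$. Items 1 and 2 follow by induction on $t$.

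The number of $x$-names can grow only when an edge from the principal position $u$ regenerates $x$. Let $z_1,\dots,z_k$ be the $x$-names in $\beta_t(u)$. None of $z_1,\dots,z_{k-1}$ is covered at time $t$. So each of them is the last $x$-name of some $\alpha_t(v)$, and therefore $k-1\le n$. The offer contains $k+1\le n+2$ many $x$-names. ∎

The next lemma is the usual completeness property of Safra's construction.

**Lemma 11.** *If an infinite run has a $\nu$-trace, then some name is reset infinitely often.*

*Proof.* Let $v_t$ be the position of the trace at time $t$, and let $x$ be its dominant variable. From some time on, the trace stays in the scope of $x$ and regenerates only variables $y\ge x$. We consider only such times.

Put $a_t=\alpha_t(v_t){\restriction}x$. By Lemma 10, this is a prefix of $\alpha_t(v_t)$ and its length is bounded. So there is a longest annotation $c$ that is a prefix of $a_t$ for all large $t$.

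Suppose that each name is reset only finitely often. Choose $t_0$ such that, for $t\ge t_0$, the annotation $c$ is a prefix of $a_t$ and step $t$ resets no name in $c$. For $t\ge t_0$, let $e_t$ be the name that follows $c$ in $a_t$, if there is one.

**Claim.** Suppose that at step $t\ge t_0$ the edge of the trace makes an offer beginning with $c\,e$, where $e$ belongs to a variable $\le x$. Then $e_{t+1}$ exists and $e_{t+1}\preceq e$.

Indeed, $\alpha_{t+1}(v_{t+1})$ begins with $c$ and is at least as good as this offer. So it begins with $c\,e'$ for some $e'\preceq e$. The variable $y$ of $e'$ lies in $V(v_{t+1})$ and satisfies $|y|\le|x|$. Hence $y\le x$ and $e'=e_{t+1}$. This proves the claim.

When the trace regenerates $x$, its offer begins with $c$ and ends with a new $x$-name. By the claim, $e_{t+1}$ then exists.

Once $e_t$ exists, the prefix $c\,e_t$ survives the reset phase, because no name in $c$ is reset. It also survives restriction to any $y\ge x$. By the claim, $e_{t+1}$ exists and $e_{t+1}\preceq e_t$.

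Since $\prec$ is wellfounded, $e_t$ is eventually constant. This contradicts the maximality of $c$. ∎

## 6 From names to inductions

We now associate a sequent of plain formulas with every finite run.

### 6.1 Decorated formulas

For a list $L=(T_1,\dots,T_k)$ of closed formulas, put

$$L\vee\varphi=T_1\vee(\cdots\vee(T_k\vee\varphi)).$$

If $L$ is empty, this is $\varphi$. A *tag assignment* $P$ maps each name to a list of closed formulas.

**Definition 12** (Decoration). Let $v$ be a position, $a$ an annotation for $v$ as in Lemma 10(1), and $P$ a tag assignment. For $x\in V(v)$, let $z_1,\dots,z_k$ be the $x$-names in $a$. Form the concatenated lists

$$B_x=P(z_1)\cdots P(z_k),\qquad F_x=P(z_1)\cdots P(z_{k-1}).$$

Both are empty if $k=0$. By recursion on $\le$, define closed formulas $N_x$ and a substitution $\sigma$ by

$$N_x=\big(\eta_x x.\,\psi_x[B_x\vee x/x]\big)\sigma,\qquad \sigma(x)=F_x\vee N_x .$$

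In the first equation $\sigma$ acts only on variables $y<x$. The *decorated formula* is $\lfloor v,a\rfloor_P=\varphi_v\sigma$.

Thus the tags of all $x$-names occur under the binder of $x$. The tags of a name also occur in front of the binder when another $x$-name follows it.

Deleting entries from the lists $B_x$ and $F_x$ makes the decorated formula $\sqsubseteq$-smaller, by induction on $\le$. In particular:

> (∗) Truncating $a$, or emptying some lists of $P$, yields a formula that is $\sqsubseteq\lfloor v,a\rfloor_P$.

### 6.2 The sequents of a run

Fix distinct atoms $p_0,p_1,\dots$ and a variable $w$, none of which occurs in $\Sigma$.

**Definition 13** (Decorated run). Given a run, we define tag assignments $P_t$. All lists of $P_0$ are empty. If step $t$ resets no name, then $P_{t+1}=P_t$.

Suppose step $t$ resets the $x$-name $z$. Let $Q_t$ be obtained from $P_t$ by emptying the lists of all names younger than $z$. Call $v\in U_t$ a *carrier* if $z$ occurs in $\alpha_t(v)$. Define formulas $\delta_v(w)$ for $v\in U_t$ as follows.

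- If $v$ is not a carrier, then $\delta_v=\lfloor v,\beta_t(v)\rfloor_{Q_t}$.
- If $v$ is a carrier, then $\delta_v$ is computed in the same way, except that $w$ takes the place of $N_x$. That is, $\sigma(x)=F_x\vee w$.

Put

$$\Delta_t(w)=\{\delta_v(w)\mid v\in U_t\},\qquad T_t=\overline{\Delta_t(p_t)}\vee p_t .$$

Then $P_{t+1}$ is obtained from $Q_t$ by appending $T_t$ to the list of $z$.

The *sequent at time $t$* is

$$S_t=\{\lfloor v,\alpha_t(v)\rfloor_{P_t}\mid v\in U_t\}.$$

For a run $r$ with exactly $t$ steps we also write $S(r)$ for $S_t$.

Note that $S_0=\Sigma$, and that a newly created name has an empty list.

**Lemma 14.** *The sequent $S_t$ is derivable from*

$$S_t^+=\{\lfloor v,\beta_t(v)\rfloor_{P_{t+1}}\mid v\in U_t\}.$$

*Proof.* If there is no reset, the two sequents coincide. So suppose step $t$ resets the $x$-name $z$.

By Lemma 10(2), all carriers have the same annotation $c=\beta_t(v)$, which ends in $z$. The values of $F_x$ and $N_x$ computed from $c$ and $Q_t$ therefore do not depend on the carrier. Call them $F$ and $\xi=\nu x.\varphi$. Then

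$$\Delta_t(\xi)=\{\lfloor v,\beta_t(v)\rfloor_{Q_t}\mid v\in U_t\}.$$

Passing from $Q_t$ to $P_{t+1}$ affects only the carriers. Since $z$ is the last $x$-name in $c$, the list $F_x$ is unchanged, while $B_x$ gains the last entry $T_t$. So $N_x$ becomes $\xi'=\nu x.\varphi[T_t\vee x/x]$, and $S_t^+=\Delta_t(\xi')$.

From $S_t^+$ we obtain $\Delta_t(\xi'),\xi'$ by weakening. The atom $p_t$ does not occur in $\Delta_t(\xi),\xi$, so this sequent follows by $\mathsf{ind_e}$.

By (∗), each formula of $\Delta_t(\xi)$ is $\sqsubseteq$ a formula of $S_t$. The principal position $u$ is a carrier and an occurrence of $x$, so

$$\xi\sqsubseteq F\vee\xi\sqsubseteq\lfloor u,\alpha_t(u)\rfloor_{P_t}.$$

Now $S_t$ follows by Lemma 4(2). ∎

**Lemma 15** (Simulation). *Let $r$ be a finite run, and consider an inference at its last set of positions. For each premise $i$, let $r_i$ extend $r$ by one step through that premise. Then $S(r)$ is derivable from the sequents $S(r_i)$.*

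*Proof.* Let $r$ have $t$ steps. The data $\beta_t$ and $P_{t+1}$ do not depend on the premise, and by Lemma 14 it suffices to derive $S_t^+$. All decorations below refer to $P_{t+1}$.

Let $O_i$ consist of all $\lfloor v',a'\rfloor$ such that an edge of premise $i$ offers $a'$ to $v'$. Since $S(r_i)\subseteq O_i$, it suffices to derive $S_t^+$ from the sequents $O_i$.

For an idle inference there is nothing to do. Decoration commutes with Boolean and modal connectives. So the rules $\vee$, $\wedge$, $\Box$ and $\mathsf w$ handle disjunctions, conjunctions and modal inferences. Two cases remain for the principal position $u$. Put $a=\beta_t(u)$.

*Case 1: $u$ is the binder of $x$.* Then $a$ contains no $x$-name. Hence $\lfloor b_x,a\rfloor$ is the unfolding of $\lfloor u,a\rfloor$, and we apply the rule $\eta$.

*Case 2: $u$ is an occurrence of $x$.* Then $\lfloor u,a\rfloor=F_x\vee N_x$. The offer $a'$ made to $b_x$ by the active edge agrees with $a$ on the variables $y<x$.

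Both lists that $a'$ determines for $x$ are equal to the list $B_x$ of $a$. For a $\mu$-variable all these lists are empty. For a $\nu$-variable, $a'$ has one more $x$-name than $a$, and its list is empty.

Hence $\lfloor b_x,a'\rfloor=(\psi_x[B_x\vee N_x/x])\sigma$, which is the unfolding of $N_x$. We apply the rule $\eta$ and Lemma 4(2). ∎

### 6.3 Repeats

**Definition 16** (Repeat). Step $t$ of a run is a *repeat* if there are a name $z$ and a time $s<t$ such that

1. steps $s$ and $t$ both reset $z$,
2. no step between them resets a name older than $z$, and
3. $\Delta_s(w)=\Delta_t(w)$.

**Lemma 17.** *If step $t$ is a repeat, then $S_t$ is provable.*

*Proof.* Let $z$ and $s$ be as in Definition 16, with $z$ an $x$-name. By conditions 1 and 2, the tag $T_s$ occurs in $P_t(z)$.

Let $v$ be a carrier at time $t$, and let $\sigma$ be the substitution that defines $\lfloor v,\alpha_t(v)\rfloor_{P_t}$. Let $F$ be the concatenation of the lists of the $x$-names preceding $z$ in $\alpha_t(v)$. These names are older than $z$, so their lists are the same in $P_t$ and $Q_t$.

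As $z$ is covered, it is not the last $x$-name of $\alpha_t(v)$. So $\sigma(x)$ has the form $F\vee(P_t(z)\vee\chi)$. Since $T_s=\overline{\Delta_s(p_s)}\vee p_s$, we obtain

$$F\vee p_s\sqsubseteq\sigma(x)\qquad\text{and}\qquad\overline{\Delta_s(p_s)}\sqsubseteq\sigma(x).\tag{1}$$

The substitution that defines $\delta_v(p_s)$ agrees with $\sigma$ on the variables $y<x$. It sends $x$ to $F\vee p_s$, and it uses empty lists for the variables $y>x$. So the first half of (1) gives

$$\delta_v(p_s)\sqsubseteq\lfloor v,\alpha_t(v)\rfloor_{P_t}.$$

For positions that are not carriers, the same holds by (∗).

The principal position is a carrier whose decorated formula is $\sigma(x)$. By the second half of (1), $\overline{\Delta_s(p_s)}$ is also $\sqsubseteq$ a formula of $S_t$.

By Lemma 4(2), $S_t$ is therefore derivable from $\Delta_t(p_s),\overline{\Delta_s(p_s)}$. This sequent is provable by condition 3 and Lemma 4(1). ∎

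**Lemma 18** (Main Lemma). *Every infinite run with a $\nu$-trace contains a repeat.*

*Proof.* By Lemma 11 there is an oldest name $z$ that is reset infinitely often. Let $x$ be its variable. Only finitely many names are older than $z$, so from some time on none of them is reset. The list of a name changes only when that name or an older one is reset. Hence the lists of the names older than $z$ are constant from then on.

Consider a later step $t$ that resets $z$. The formula $\delta_v(w)$ is determined by $v$, by whether $v$ is a carrier, and by the lists $B_y$ and $F_y$ used to compute it.

Names younger than $z$ contribute nothing to these lists, by the definition of $Q_t$. The name $z$ contributes nothing either. It occurs only as the last $x$-name of a carrier, so it affects only $B_x$, and $B_x$ is not used when $w$ takes the place of $N_x$.

Thus every list used is a concatenation of the lists of distinct names older than $z$. There are only finitely many such concatenations. So $\Delta_t(w)$ takes only finitely many values at these infinitely many steps, and two of the values coincide. ∎

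## 7 Completeness and cut elimination theorems

### 7.1 Completeness

**Theorem 19** (Cut-free completeness). *Every valid sequent has a $\mathsf{Koz_e}$-proof.*

*Proof.* Suppose that $\Sigma$ is not provable. We construct a countermodel.

Call a finite or infinite run *open* if none of its sequents $S_t$ is provable. The empty run is open. Lemmas 15, 17 and 18 give two facts.

- (a) Every inference at the end of a finite open run has a premise whose full step leads to an open run.
- (b) An infinite open run has no $\nu$-trace.

*Saturation.* Let $r$ be a finite open run. By (a), we can extend it by full logical and idle steps to an infinite open run $r^\infty$. Such steps never remove a position. We choose the principal positions in rotation, so that each position that appears, and is neither a literal nor modal, is principal infinitely often.

A *segment* is a finite trace in $r^\infty$, possibly without edges, that starts at the end of $r$. Its *type* consists of its first position, its last position, and the set of variables it regenerates.

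There are finitely many types, and a segment can be prolonged by idle edges without changing its type. So $r^\infty$ has a finite initial part $r^+$, extending $r$, such that every type of a segment is realised by a segment that stops at the end of $r^+$. Let $U_r$ be the last set of positions of $r^+$. It contains the last position of every segment.

*The model.* The states are the finite open runs. An atom $q$ is true at $r$ if and only if some position in $U_r$ is an occurrence of $\overline q$.

The state $r$ has one successor for each $\Box$-position $u\in U_r$. This successor extends $r^+$ by the full modal step that selects $u$ and all $\Diamond$-positions of $U_r$. It is open by (a).

Since $S(r^+)$ is not provable, $U_r$ contains neither $\top$ nor two complementary literals. Hence all literals in $U_r$ are false at $r$.

*Refuter's strategy.* Let the evaluation game start at the empty run and at a root of $\Sigma$. While the play is in a state $r$, Refuter maintains a segment in $r^\infty$. Its active edges are the moves made since the play entered $r$.

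If the current position is a literal, it lies in $U_r$ and Refuter wins.

If it is neither a literal nor modal, he prolongs the segment by idle edges until this position is principal. At a conjunction he follows the active edge of that step. In the other cases every possible move is an active edge of that step.

If the position is modal, he replaces the segment with one of the same type that stops at the end of $r^+$. At a $\Box$-position he moves to the corresponding successor state. At a $\Diamond$-position Verifier chooses a successor state, or is stuck and loses. Either move is an edge of the modal step leading to the new state.

Now consider an infinite play. If it eventually stays in one state $r$, the segment grows into a trace of $r^\infty$. Otherwise the states visited form a strictly increasing chain of open runs. Their union is an infinite open run, in which the replaced segments and the modal edges form a trace.

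In both cases, the play and the trace regenerate the same variables infinitely often. By (b), the dominant variable is a $\mu$-variable, so Refuter wins.

By Theorem 2, all formulas of $\Sigma$ are false at the empty run. ∎

**Corollary 20.** *The cut rule is admissible in $\mathsf{Koz_e}$. The restrictions of $\mathsf{Koz_e}$ to alternation-free formulas, to guarded formulas, and to formulas with $k$ bound variables are complete for these fragments.*

*Proof.* Combine Theorems 5 and 19 with Proposition 6. ∎

### 7.2 Cut elimination

An *∞-proof* is a possibly infinite tree of finite multisets of closed formulas. It is built from $\mathsf{Ax}$, $\top$, $\vee$, $\wedge$, $\Box$, $\eta$, $\mathsf w$, contraction and cut. Each infinite branch must carry a *$\nu$-thread*. This is a sequence of formula occurrences, each an immediate descendant of the previous one, which is principal infinitely often and whose least recurring formula in the subformula order is a $\nu$-formula. Cyclic proofs are finite presentations of ∞-proofs.

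**Theorem 21** (Translation). *Every cut-free ∞-proof $\pi$ of $\Sigma$ has a finite initial subtree that the construction of Section 6 turns into a $\mathsf{Koz_e}$-proof of $\Sigma$.*

*Proof.* Working upwards from the root, assign a position to every formula occurrence in $\pi$. When a formula is decomposed or unfolded, its descendants receive the corresponding successor positions. All other descendants keep their position. An occurrence with position $v$ is then the decoration of $v$ with the empty annotation.

Replace each sequent with its set of positions. Every inference of $\pi$ other than an axiom becomes an inference in the sense of Definition 8, with weakening and contraction idle. So the path to a node becomes a run $r$, and we label the node with $S(r)$.

A $\nu$-thread becomes a $\nu$-trace, because the least recurring formula of a thread is the fixpoint formula of its dominant variable. By Lemma 18, every infinite branch contains a repeat. Prune each branch at the conclusion of its first repeat. By König's Lemma the remaining tree is finite.

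At each inner node, Lemma 15 derives the label from the labels of the children. At a pruned leaf, Lemma 17 proves the label. At an axiom of $\pi$, the label follows from the same axiom by (∗) and Lemma 4(2). The label of the root is $\Sigma$. ∎

We combine this with the following result. It is stated in [5] for two-sided sequents. A cut-free proof of a right-sided sequent in our syntax has only atoms on the left, and so can be read as a one-sided proof.

**Theorem 22** (Bauer and Saurin [5]). *From every ∞-proof there is a sequence of cut reductions that converges to a cut-free ∞-proof of the same sequent. Each finite initial subtree of the limit is reached after finitely many reductions.*

**Theorem 23** (Cut elimination). *Every ∞-proof with cuts, and in particular every cyclic proof, can be transformed into a $\mathsf{Koz_e}$-proof of the same sequent by finitely many cut reductions followed by decoration. The same holds for every $\mathsf{Koz}$-proof, after its translation into a cyclic proof.*

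*Proof.* Apply Theorem 21 to the limit given by Theorem 22. It uses only a finite initial subtree, which is present after finitely many reductions. For the direct translation of $\mathsf{Koz}$-proofs into cyclic proofs with cuts, see [3, Section 5.1]. ∎

## 8 Other modalities

Sections 5 and 6 use little about the rule $\Box$. They need only that it is schematic and that its premise consists of immediate subformulas of formulas in its conclusion. We use this to extend Theorem 19 to coalgebraic μ-calculi [7].

Let $\mathsf T$ be a set functor and $\Lambda$ a set of unary modalities closed under duals. Each $\heartsuit\in\Lambda$ is interpreted by monotone maps $[\![\heartsuit]\!]_X:\mathcal PX\to\mathcal P\mathsf TX$ that commute with inverse images. A model is a map $\gamma:W\to\mathsf TW$ with a valuation. The formula $\heartsuit\varphi$ holds at $s$ if $\gamma(s)\in[\![\heartsuit]\!]_W(Z)$, where $Z$ is the truth set of $\varphi$. The monotone, graded, probabilistic and alternating-time μ-calculi are examples. All coalgebraic μ-calculi in this sense have the finite model property [9].

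A *one-step rule* has a conclusion $\heartsuit_1a_1,\dots,\heartsuit_ma_m$ and finitely many premises, each a subset of $\{a_1,\dots,a_m\}$. Its instances arise by substituting closed formulas for the letters $a_i$.

Interpret the letters as subsets $Y_i$ of a set $X$. A premise *holds* if its sets cover $X$. The conclusion *holds* if the sets $[\![\heartsuit_i]\!]_X(Y_i)$ cover $\mathsf TX$. A rule is *sound* if its conclusion holds whenever its premises do.

A set $\mathcal R$ of rules is *one-step complete* if it satisfies the following condition. Whenever $X$ is finite and finitely many sets $[\![\heartsuit_j]\!]_X(Y_j)$ cover $\mathsf TX$, some rule in $\mathcal R$ has an interpretation under which its premises hold and its conclusion consists of pairs $(\heartsuit_j,Y_j)$ from this family.

Concrete rule sets are given in [7]. The set of all sound rules is always one-step complete (compare [19]). To see this, take as premises all sets of letters whose interpretations cover $X$. If these premises hold for subsets $Y_j'$ of $X'$, there is a map $g:X'\to X$ with $g^{-1}(Y_j)\subseteq Y_j'$ for all $j$. Taking inverse images along $\mathsf Tg$ shows that the conclusion holds over $X'$.

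Let $\mathsf{Koz_e}(\mathcal R)$ be $\mathsf{Koz_e}$ with $\mathcal R$ in place of the rule $\Box$.

**Theorem 24.** *If $\mathcal R$ is a one-step complete set of sound rules, then $\mathsf{Koz_e}(\mathcal R)$ proves exactly the valid sequents.*

*Proof.* The proof of Theorem 5 uses only monotonicity, soundness of the modal rules and the finite model property. So the system is sound.

For completeness, redefine a modal inference at $U$. It now consists of a rule in $\mathcal R$ and positions $u_1,\dots,u_m\in U$ with the matching modalities. Each premise of the rule gives a premise of the inference, with an edge from $u_i$ to its child whenever $a_i$ belongs to that premise. Sections 5 and 6 apply unchanged.

In the evaluation game at a $\heartsuit$-position and a state $r$, Verifier chooses a set $Z$ with $\gamma(r)\in[\![\heartsuit]\!]_W(Z)$, and Refuter chooses a state in $Z$. Theorem 2 holds for this game, since $\heartsuit$ can be read as a diamond leading to a set of states followed by a box.

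We follow the proof of Theorem 19, and only have to define $\gamma$ and Refuter's modal moves. Let $X$ be the set of open extensions of $r^+$ by one full modal step. We identify steps with the same edges, so $X$ is finite. For a modal position $u\in U_r$ with modality $\heartsuit_u$, let $Y_u$ consist of the runs in $X$ whose last set of positions omits the child of $u$.

Suppose the sets $[\![\heartsuit_u]\!]_X(Y_u)$ covered $\mathsf TX$. One-step completeness would give a modal inference at $U_r$ such that, for each of its premises, no run in $X$ ends in a set containing all targets of that premise. This contradicts fact (a).

So some element of $\mathsf TX$ lies outside all these sets. Let $\gamma(r)$ be its image under the map $\mathsf TX\to\mathsf TW$ induced by inclusion.

If Verifier chooses $Z$ at $(r,u)$, then this element lies in $[\![\heartsuit_u]\!]_X(Z\cap X)$. By monotonicity, $Z\cap X\not\subseteq Y_u$. Refuter chooses a state in $(Z\cap X)\setminus Y_u$. His move then follows an edge of the modal step leading to that state, as the rest of the proof requires. ∎

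## 9 Conclusion

We have shown that the modal μ-calculus has a finitary sequent calculus that is complete without cut. The essential change to Kozen's system is an induction rule that treats several occurrences of a fixpoint formula together. Our argument does not decide whether $\mathsf{ind}$ or $\mathsf{ind_s}$ alone suffices.

The system does not have the literal subformula property, because tags contain negated contexts. It also relies on deep weakening, both to close branches and to discard tags. It would be interesting to know whether this rule can be avoided.

Theorem 23 depends on infinitary cut reduction and gives no bound on the number of reductions. Moreover, our proof that cut is admissible in $\mathsf{Koz_e}$ itself is semantic. A reduction procedure that works inside $\mathsf{Koz_e}$ with cut, as the procedure of [1] works inside a cyclic system, remains to be found.
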